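\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\CW}{\dot C_{\frac23(d-s),\frac32}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Capacities of sets with a Cantor factor]{Calder\'on-Zygmund capacities and
Wolff potentials on sets with a Cantor factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\subset[0,1]$ be an Ahlfors regular set of dimension $\delta\in(0,1)$. For all
$d\geq2$, all $0<s<d$ and every compact set $A\subset[0,1]^{d-1}$, we prove that the
Calder\'on-Zygmund capacity $\gamma_s(A\times F)$ is comparable to
$\CW(A\times F)$. Thus the conjecture of Mateu, Prat and Verdera holds, in every
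dimension and codimension, for an arbitrary compact set multiplied by an arbitrarily
thin Cantor set. We obtain the same comparability for corner Cantor sets whose
dilation factors depend in any way on $d-1$ of the coordinates. The conjecture for
general compact sets is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares the capacity $\gamma_s$ of the $s$-dimensional Riesz kernel with
the non linear capacity $\CW$. We show that they are comparable on sets that have a
Cantor structure in one direction and may be arbitrary in the others. There is no
restriction on $s$ or $d$.

First we fix the notation. For $0<s<d$, let $K^s(x)=x/|x|^{s+1}$, $x\in\R^d$. The
Calder\'on-Zygmund capacity of a compact set $E\subset\R^d$ is
$$\gamma_s(E)=\sup|\langle T,1\rangle|,$$
where $T$ ranges over the distributions supported on $E$ with
$\|K^s*T\|_{L^\infty(\R^d)}\leq1$. Allowing only positive measures gives the capacity
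$\gamma_{s,+}$. One has
\begin{equation}\label{eqplus}
\gamma_s(E)\approx\gamma_{s,+}(E).
\end{equation}
This is due to Tolsa \cite{To1} for $s=1$, $d=2$, to Volberg \cite{Vo} for $s=d-1$,
and to Prat \cite{Pr} in general.

The Wolff energy of a positive measure $\sigma$ is
$$\mathcal W_s(\sigma)=\int\!\!\int_0^\infty
\Bigl(\frac{\sigma(B(x,r))}{r^s}\Bigr)^2\,\frac{dr}r\,d\sigma(x).$$
By Wolff's inequality \cite[Chapter 4]{AH},
\begin{equation}\label{eqwolff}
\CW(E)\approx\sup_\sigma\frac{\|\sigma\|^{3/2}}{\mathcal W_s(\sigma)^{1/2}},
\end{equation}
where $\sigma$ ranges over the non zero finite positive measures on $E$ and
$\|\sigma\|$ is the total mass. Eiderman, Nazarov and Volberg \cite{ENV} proved that,
for all $0<s<d$,
\begin{equation}\label{eqenv}
\gamma_s(E)\gtrsim\CW(E).
\end{equation}

The converse of \eqref{eqenv} fails for integer $s$ and is conjectured for all other
$s$. Mateu, Prat and Verdera \cite{MPV} proved it for $0<s<1$, and Jaye, Nazarov,
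Reguera and Tolsa \cite{JNRT} for $d-1<s<d$. The first proof uses the positivity of a
symmetrized kernel and the second a maximum principle. Neither applies when
$1<s<d-1$; see the survey \cite{Su}. The recent solution of the David-Semmes problem
in higher codimension \cite{Op} concerns Ahlfors regular measures of integer
dimension, and does not cover this question.

For arbitrary $s$ and $d$, the closest earlier result is the theorem of Tolsa
\cite{To2}, which extends \cite{MTV} and \cite{MT}. It gives the comparability for
the corner Cantor sets with a single dilation factor in each generation. See
\cite{EV} for a related family. On these sets the natural measure has the same
density on all the cubes of a generation. Tolsa asked what happens when the factors
vary from cube to cube, and pointed out that homogeneity is essential in his proof.
Reguera and Tolsa \cite{RT} treated all uniformly disconnected sets for $d-1<s<d$.

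We call a compact set $F\subset[0,1]$ \emph{$\delta$-regular} if it is the support of
a probability measure $\omega$ such that
$$C_F^{-1}r^\delta\leq\omega(B(t,r))\leq C_F\,r^\delta
\qquad\mbox{for $t\in F$, $0<r\leq1$.}$$
Our main result is the following.

\begin{theorem}\label{teoprod}
Let $d\geq2$ and $0<s<d$, and let $F$ be $\delta$-regular with $0<\delta<1$. Then,
for every compact set $A\subset[0,1]^{d-1}$,
$$\gamma_s(A\times F)\approx\CW(A\times F),$$
with constants depending only on $d$, $s$, $\delta$ and $C_F$.
\end{theorem}

Nothing is assumed about $A$, and $\delta$ may be as small as we wish. The set $A$ may
be connected, and the densities of its extremal measures may oscillate without
restriction in both scale and position. As a consequence, the Wolff capacity of an
arbitrary compact set is a Calder\'on-Zygmund capacity.

\begin{corollary}\label{coro}
Let $0<t<n$ and let $F$ be as above. For every compact $A\subset[0,1]^n$,
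$$\gamma_{t+\delta}(A\times F)\approx\dot C_{\frac23(n-t),\frac32}(A).$$
\end{corollary}

In particular, $\gamma_{t+\delta}(A\times F)$ is preserved, up to constants, by
bilipschitz changes of $A$.

Our second theorem concerns Tolsa's question. Start with the cube $[0,1]^d$. To each
cube $Q$ of the construction assign a factor $\lambda(Q)\in(0,\tau]$, where
$\tau<1/2$. The sons of $Q$ are the $2^d$ closed cubes of side $\lambda(Q)\ell(Q)$
placed in its corners. Let $E(\lambda)$ be the limit set. We write $x=(x',x_d)$, and
we say that two cubes of the same generation lie in the same \emph{column} if they
have the same projection under $x\mapsto x'$.

\begin{theorem}\label{teocantor}
Let $d\geq2$ and $0<s<d$. Suppose that $\lambda$ is constant on each column. Then
$$\gamma_s(E(\lambda))\approx\CW(E(\lambda)),$$
with constants depending only on $d$, $s$ and $\tau$.
\end{theorem}

Here the $2^{n(d-1)}$ columns of generation $n$ have unrelated factors, which need
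not be bounded below. The limit sets of \cite{To2} are the case where these factors
coincide. Both theorems include the integer values of $s$.

Let us describe the proof. We take a measure $\mu$ that is almost extremal for
$\gamma_{s,+}$ and spread it evenly along each vertical Cantor fibre. This gives a
measure $\sigma$ of the same mass, and we show that
$\mathcal W_s(\sigma)\lesssim\|\sigma\|$. At an end point of a fibre, the vertical
forces coming from many consecutive scales have the same sign. This idea comes from
Vihtil\"a \cite{Vi} and from the corner argument of \cite{To2}. It fails for a general
measure, whose density may be very small at such points. It works for $\sigma$,
whose density at an end point is comparable to its density anywhere else on the fibre.

The difficulty is that we have a bound for the Riesz transform of $\mu$ only, and
$\mu$ and $\sigma$ may be mutually singular. The $T(b)$ argument by which \cite{MTV}
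compares an extremal object with a model measure depends on homogeneity. We replace
it by Proposition \ref{propo}, which transfers information from $\mu$ to any other
measure with $s$-dimensional growth. This is the main new ingredient.

Section \ref{secprelim} contains some preliminary lemmas, and Section \ref{sectrans}
the transference estimate. In Section \ref{secsym} we construct $\sigma$ and bound its
Riesz transform from below. The proofs are completed in Section \ref{secend}. In
Section \ref{secopen} we discuss what remains open.

The letters $c,C$ and the symbols $\lesssim$, $\approx$ stand for constants depending
on $d,s$ and on $\delta,C_F$ or $\tau$. Any other dependence is indicated. All
measures are finite and positive.

\section{Preliminaries}\label{secprelim}

For $j\in\Z$, let $r_j=2^{-j}$ and let $\DD_j$ be the family of dyadic cubes of side
$r_j$. The center of a dyadic cube $Q$ is denoted by $x_Q$.

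Only the last component of the Riesz kernel will be used. Fix a smooth non decreasing
function $\zeta$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Set
$$H(x)=\frac{x_d}{|x|^{s+1}},\qquad H_k(x)=\zeta\Bigl(\frac{|x|}{r_k}\Bigr)H(x),
\qquad H_{j,L}=H_{j+L}-H_{j-L}\quad(L\geq1).$$
The kernel $H_{j,L}$ is odd in $x_d$ and has the sign of $x_d$. It equals $H$ for
$2r_{j+L}\leq|x|\leq r_{j-L}$, and $|\nabla H_{j,L}(x)|\lesssim|x|^{-s-1}$ uniformly
in $j$ and $L$.

\begin{lemma}\label{lemmu}
Every compact set $E$ supports a measure $\mu$ with $\|\mu\|\gtrsim\gamma_s(E)$ such
that
\begin{equation}\label{eqadm}
\mu(B(x,r))\leq r^s\quad\mbox{and}\quad|H_k*\mu(x)|\leq1
\qquad\mbox{for all $x\in\R^d$, $r>0$, $k\in\Z$.}
\end{equation}
\end{lemma}

\begin{proof}
This is standard. By \eqref{eqplus} there is a measure $\mu$ on $E$ with
$\|\mu\|\gtrsim\gamma_s(E)$ and $\|K^s*\mu\|_\infty\leq1$. Let $\varphi\geq0$ be a
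smooth radial bump of integral one with $\varphi(0)>0$. Then
$\varphi=\sum_iK^s_i*\psi_i$, where $\psi$ is a constant multiple of
$(-\Delta)^{(d-s-1)/2}\nabla\varphi\in L^1$. Translating and dilating this identity
gives $\mu(B(x,r))\lesssim r^s$. The kernel $H_k$ differs from
$H*(r_k^{-d}\varphi(\cdot/r_k))$ by $O(r_k(r_k+|x|)^{-s-1})$, and so
$|H_k*\mu|\lesssim1$ everywhere. Now divide $\mu$ by a constant.
\end{proof}

To avoid doubling assumptions we work with smoothed masses and densities. Let
$N=d+2$ and, for a measure $\rho$, put
$$\eta_j(x)=\Bigl(1+\frac{|x|}{r_j}\Bigr)^{-N},\qquad u_j^\rho=\eta_j*\rho,\qquad
\theta_j^\rho=r_j^{-s}u_j^\rho.$$
Then $u_j^\rho\approx u_{j+1}^\rho$. If $|x-y|\leq\Lambda r_j$, then
$u_j^\rho(x)\approx_\Lambda u_j^\rho(y)$ and
$\rho(B(y,\Lambda r_j))\lesssim_\Lambda u_j^\rho(x)$. If $\rho(B(x,r))\lesssim r^s$ for
all balls, then $\theta_j^\rho\lesssim1$. Also,
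\begin{equation}\label{eqwk}
\mathcal W_s(\sigma)\lesssim\sum_{k\in\Z}W_k,\qquad\mbox{where}\quad
W_k=\int(\theta_k^\sigma)^2\,d\sigma.
\end{equation}

\begin{lemma}\label{lemdoub}
Let $\sigma,\rho$ be measures, $k\leq j$ and $0<\kappa\leq1$. Then
$$\int\theta_k^\sigma(x)^2\,\frac{u_j^\sigma(x)}{\rho(B(x,\kappa r_j))}\,d\rho(x)
\lesssim_\kappa W_k.$$
\end{lemma}

\begin{proof}
Cutting $P\in\DD_j$ into cubes of diameter less than $\kappa r_j$, we get
$\int_P\rho(B(x,\kappa r_j))^{-1}d\rho(x)\lesssim_\kappa1$. For $Q\in\DD_k$ we have
$$\sum_{P\in\DD_j:\,P\subset Q}\eta_j(x_P-y)\lesssim\eta_k(x_Q-y).$$
Indeed, the sum is $O(1)$ for all $y$, and for $y\notin3Q$ each of its $2^{d(j-k)}$
terms is $O(2^{-N(j-k)}\eta_k(x_Q-y))$. So the integral in the lemma is at most
$C(\kappa)\,r_k^{-2s}\sum_{Q\in\DD_k}u_k^\sigma(x_Q)^3$. Young's inequality on $\Z^d$
gives
$\sum_{Q\in\DD_k}u_k^\sigma(x_Q)^3\lesssim\sum_{Q\in\DD_k}\sigma(Q)^3
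\lesssim r_k^{2s}W_k$.
\end{proof}

The next lemma is a version with tails of the Bessel inequality for Lipschitz test
functions from \cite{NTV}, \cite{JN} and \cite{JNRT}.

\begin{lemma}\label{lembessel}
Let $m\neq0$ be a measure, let $g\in L^2(m)$, and set
$g_j=(\eta_j*(gm))/u_j^m$. There are Borel functions $\alpha_j\geq0$ with
$$\sum_{j\in\Z}\int\alpha_j^2\,dm\lesssim\int g^2\,dm$$
such that, whenever $\chi$ is Lipschitz and
$|\chi|+r_j|\nabla\chi|\leq\eta_j(x-\cdot)$,
\begin{equation}\label{eqbessel}
\Bigl|\int\chi\,(g-g_j(x))\,dm\Bigr|\leq\alpha_j(x)\,u_j^m(x).
\end{equation}
In particular, $|g_{j+1}-g_j|\lesssim\alpha_j$.
\end{lemma}

\begin{proof}
For $Q\in\DD_j$, write $u(Q)=u_j^m(x_Q)$. Let $a(Q)$ be the supremum of
$|\int\chi_Q\,g\,dm|$ over the Lipschitz functions $\chi_Q$ with $\int\chi_Q\,dm=0$ and
$|\chi_Q|+r_j|\nabla\chi_Q|\leq\eta_j(x_Q-\cdot)$. We claim that
\begin{equation}\label{eqaq}
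\sum_Q\frac{a(Q)^2}{u(Q)}\lesssim\int g^2\,dm.
\end{equation}
Choose one such function for each dyadic cube, and put
$G(Q,P)=|\int\chi_Q\chi_P\,dm|$. Let $j\leq k$. For $P\in\DD_k$ the size bounds give
$\sum_{Q\in\DD_j}G(Q,P)\lesssim u(P)$. For $Q\in\DD_j$, subtracting the constant
$\chi_Q(x_P)$ from $\chi_Q$ gives
\begin{multline*}
G(Q,P)\lesssim\int\bigl(\eta_j(x_Q-y)+\eta_j(x_Q-x_P)\bigr)\\
\times\min\Bigl(1,\frac{|y-x_P|}{r_j}\Bigr)\eta_k(y-x_P)\,dm(y).
\end{multline*}
Fix $y$ and sum the integrand over $P\in\DD_k$. The cubes with $|y-x_P|\leq r_j$
contribute $O(2^{j-k}\eta_j(x_Q-y))$, because $N>d+1$. For the other cubes,
$\eta_k(y-x_P)\lesssim2^{N(j-k)}\eta_j(y-x_P)$. Since
$r_j^{-d}\eta_j*\eta_j\lesssim\eta_j$, they contribute
$O(2^{(N-d)(j-k)}\eta_j(x_Q-y))$. Hence $\sum_{P\in\DD_k}G(Q,P)\lesssim2^{j-k}u(Q)$.

By Schur's test with the weights $u(Q)^{1/2}$, the $(j,k)$ block of the Gram matrix of
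the functions $u(Q)^{-1/2}\chi_Q$ has norm $O(2^{-|j-k|/2})$. So this matrix is
bounded on $\ell^2$, and \eqref{eqaq} follows.

Define $\alpha_j=C\,a(Q)/u(Q)$ on $Q\in\DD_j$. Since $m(Q)\lesssim u(Q)$, the bound
for $\sum_j\int\alpha_j^2\,dm$ follows from \eqref{eqaq}. Given $x\in Q$ and $\chi$ as
in the lemma, the function
$$\widetilde\chi=\chi-\frac{\int\chi\,dm}{u_j^m(x)}\,\eta_j(x-\cdot)$$
is a bounded multiple of an admissible $\chi_Q$, and
$\int\widetilde\chi\,g\,dm=\int\chi\,(g-g_j(x))\,dm$. This proves \eqref{eqbessel}.
For the last assertion, take for $\chi$ a constant multiple of $\eta_{j+1}(x-\cdot)$.
\end{proof}

\section{The transference estimate}\label{sectrans}

Let $\Lambda\geq1$. A \emph{$\Lambda$-test at $(x,j)$} is a Lipschitz function $\psi$
that vanishes outside $B(x,\Lambda r_j)$ and satisfies
$|\psi|+r_j|\nabla\psi|\leq\Lambda$. For a measure $\rho$ we write
\begin{align*}
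B_{j,L}(\psi,\rho)&=\int\psi\,(H_{j,L}*\rho)\,d\rho\\
&=\frac12\iint\bigl(\psi(y)-\psi(z)\bigr)H_{j,L}(y-z)\,d\rho(y)\,d\rho(z).
\end{align*}

\begin{proposition}\label{propo}
Let $\mu\neq0$ satisfy \eqref{eqadm}, and let $\sigma\neq0$ be any measure with
$\sigma(B(x,r))\lesssim r^s$ for all balls. Set
$$g_j=\frac{u_j^\sigma}{u_j^\sigma+u_j^\mu}.$$
Given $\Lambda\geq1$ and an integer $L\geq1$, there are Borel functions $\Xi_j\geq0$
with the following two properties.

\smallskip
\noindent{\rm(a)} If $\psi$ is a $\Lambda$-test at $(x,j)$ and $\int\psi\,d\sigma=0$,
then
$$(1-g_j(x))^2\,|B_{j,L}(\psi,\sigma)|\leq\Xi_j(x)\,u_j^\sigma(x).$$

\noindent{\rm(b)} For every $J\in\Z$,
$$\sum_{j\leq J}\int\Xi_j^2\,d\mu\leq C(\Lambda,L)\bigl(\|\mu\|+\|\sigma\|\bigr)
+C(\Lambda)\,2^{-2L}\sum_{j\leq J}\int(\theta_j^\sigma)^2\,d\mu.$$
\end{proposition}

\begin{proof}
Let $m=\mu+\sigma$ and $g=d\sigma/dm\in[0,1]$. The functions $g_j$ are then those of
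Lemma \ref{lembessel}. Let $f$ be a weak$^*$ limit in $L^\infty(\mu)$ of a subsequence
of $H_k*\mu$, $k\to\infty$, so that $|f|\leq1$. Put $h=f(1-g)$, so that $hm=f\mu$. Let
$\alpha_j$ and $\beta_j$ be the functions given by Lemma \ref{lembessel} for $g$ and
$h$. Then
\begin{equation}\label{eqab}
\sum_j\int(\alpha_j^2+\beta_j^2)\,dm\lesssim\|m\|.
\end{equation}
Fix $x$, $j$ and $\psi$ as in (a). Write $a=g_j(x)$, and note that
$a\,u_j^m(x)=u_j^\sigma(x)$.

\medskip
\noindent{\bf Step 1. Comparison of the two quadratic expressions.}
Let $\rho=a\mu+(1-a)\sigma$. We have $a\mu-(1-a)\sigma=(a-g)m$. The kernel
$(\psi(y)-\psi(z))H_{j,L}(y-z)$ is symmetric, and therefore
$$a^2B_{j,L}(\psi,\mu)-(1-a)^2B_{j,L}(\psi,\sigma)=\int\chi\,(a-g)\,dm,$$
where
$$\chi(y)=\frac12\int\bigl(\psi(y)-\psi(z)\bigr)H_{j,L}(y-z)\,d\rho(z).$$
The integrand vanishes unless both $y$ and $z$ lie in $B(x,(\Lambda+2^{L+1})r_j)$.
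Moreover, $\theta_j^\rho(x)=2a\,\theta_j^\mu(x)\lesssim a$. Thus
$|\chi|+r_j|\nabla\chi|\leq C(\Lambda,L)\,a\,\eta_j(x-\cdot)$, and \eqref{eqbessel}
gives
\begin{equation}\label{eqstep1}
(1-a)^2|B_{j,L}(\psi,\sigma)|\leq a^2|B_{j,L}(\psi,\mu)|
+C(\Lambda,L)\,\alpha_j(x)\,u_j^\sigma(x).
\end{equation}

\medskip
\noindent{\bf Step 2. The term involving $\mu$.}
By antisymmetry and the growth of $\mu$,
$$\int\psi f\,d\mu=B_{j,L}(\psi,\mu)+T_1+T_2,$$
where
\begin{align*}
T_1&=\int\psi\,(H_{j-L}*\mu)\,d\mu,\\
T_2&=\frac12\iint\bigl(\psi(y)-\psi(z)\bigr)(H-H_{j+L})(y-z)\,d\mu(y)\,d\mu(z).
\end{align*}
Since $\int\psi\,d\sigma=0$, we have $\int\psi\,d\mu=\int\psi\,dm$ and
$a\int\psi\,dm=\int\psi\,(a-g)\,dm$. We also have
$$\int\psi f\,d\mu=\int\psi\,(h-h_j(x))\,dm+h_j(x)\int\psi\,dm,$$
with $|h_j|\leq1$. Hence, by \eqref{eqbessel},
\begin{equation}\label{eqmean}
a\Bigl|\int\psi\,d\mu\Bigr|+a\Bigl|\int\psi f\,d\mu\Bigr|
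\lesssim_\Lambda\bigl(\alpha_j(x)+\beta_j(x)\bigr)\,u_j^m(x).
\end{equation}
The function $H_{j-L}*\mu$ is bounded by $1$. On $B(x,\Lambda r_j)$ its gradient is at
most $C(\Lambda)\sum_{i\geq L}\theta^\mu_{j-i}(x)/r_{j-i}$. Subtracting its value at
$x$, we get
$$|T_1|\leq\Bigl|\int\psi\,d\mu\Bigr|
+C(\Lambda)\,u_j^m(x)\sum_{i\geq L}2^{-i}\theta^\mu_{j-i}(x).$$
In $T_2$ we have $|y-z|\leq2r_{j+L}$, and one of the two points lies in
$B(x,\Lambda r_j)$. Splitting according to the size of $|y-z|$ gives
$$|T_2|\lesssim_\Lambda\sum_{i\geq L}2^{-i}
\int_{B(x,\Lambda r_j)}\theta^\mu_{j+i}\,d\mu.$$

Now define
$$v_{j,k}=g_j\,\theta_k^\mu,\qquad
\mathcal A_jv(x)=\frac1{u_j^m(x)}\int_{B(x,\Lambda r_j)}v\,d\mu.$$
Notice that $g_j(y)\approx_\Lambda a$ for $y\in B(x,\Lambda r_j)$. Combining the last
two estimates with \eqref{eqstep1} and \eqref{eqmean}, we obtain (a) with
$$\Xi_j=C(\Lambda,L)(\alpha_j+\beta_j)
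+C(\Lambda)\sum_{i\geq L}2^{-i}\bigl(v_{j,j-i}+\mathcal A_jv_{j,j+i}\bigr).$$

\medskip
\noindent{\bf Step 3. Proof of (b).}
The kernel of $\mathcal A_j$ has $\mu$-integral at most $C(\Lambda)$ in each variable.
So $\mathcal A_j$ is bounded in $L^2(\mu)$, with norm at most $C(\Lambda)$. Next,
$g_k\theta_k^\mu=(1-g_k)\theta_k^\sigma$ and $\theta_k^\mu\lesssim1$. Therefore
$$v_{j,k}\leq\theta_k^\sigma+C|g_j-g_k|
\leq\theta_k^\sigma+C\sum_{\min(j,k)\leq l<\max(j,k)}\alpha_l.$$
Let $V_J=\sum_{j\leq J}\int(\theta_j^\sigma)^2d\mu$. The growth of $\sigma$ implies
$V_{J+i}\leq V_J+C|i|\,\|\mu\|$. With \eqref{eqab}, this yields
$$\sum_{j\leq J}\int v_{j,j+i}^2\,d\mu\lesssim V_J+i^2\|m\|\qquad\mbox{for all $i\in\Z$.}$$
Now (b) follows from Minkowski's inequality and \eqref{eqab}.
\end{proof}

\section{The symmetrized measure}\label{secsym}

From now on $E$ is either $A\times F$ or $E(\lambda)$, as in Theorems \ref{teoprod} and
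\ref{teocantor}. Let $\mu\neq0$ be a measure on $E$ satisfying \eqref{eqadm}, so that
$\|\mu\|\lesssim1$. Let $\nu$ be its image under $x\mapsto x'$.

For a measure $\sigma$ we abbreviate $u_j=u_j^\sigma$ and
$\theta_j=\theta_j^\sigma$, and we put
$$p_j(x)=\int\frac{r_j}{(r_j+|x-z|)^{s+1}}\,d\sigma(z).$$
Observe that
\begin{equation}\label{eqp}
\theta_j\leq p_j\lesssim\sum_{i\geq0}2^{-i}\theta_{j-i}.
\end{equation}

\begin{lemma}\label{lemsym}
There are a measure $\sigma$ on $E$, a constant $\kappa\approx1$, and Borel functions
$w_j$ on $E$, $j\geq0$, depending only on $x'$, with the following properties.
\begin{itemize}
\item[(i)] The image of $\sigma$ under $x\mapsto x'$ is $\nu$, and
$\sigma(B(x,r))\lesssim r^s$ for all balls.
\item[(ii)] If $x,y\in E$ and $x'=y'$, then $\sigma(B(x,r))\lesssim\sigma(B(y,Cr))$
for all $r>0$. Consequently $u_j(x)\approx u_j(y)$ and $p_j(x)\approx p_j(y)$ for all
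$j\in\Z$.
\item[(iii)] For $x\in E$,
$\sigma(B(x,\kappa r_j))\lesssim w_j(x)\lesssim u_j(x)$.
\item[(iv)] For every integer $M\geq1$ there are $\Lambda=\Lambda(M)$ and $L_0=L_0(M)$
such that, if $L\geq L_0$, $j\geq M$ and $x\in E$, then some $\Lambda$-test $\psi$ at
$(x,j)$ satisfies $\int\psi\,d\sigma=0$ and
\begin{equation}\label{eqlow}
w_j(x)\sum_{k=j-M}^j\frac{w_k(x)}{r_k^s}
\leq C\,|B_{j,L}(\psi,\sigma)|+C\,u_j(x)\bigl(p_j(x)+p_{j-M}(x)\bigr).
\end{equation}
The constant $C$ does not depend on $M$ or $L$.
\end{itemize}
\end{lemma}

\subsection{Proof of Lemma \ref{lemsym} for $E=A\times F$}

Set
$$\sigma=\nu\times\omega,\qquad w_j(x)=r_j^\delta\,\nu(B(x',r_j)).$$
For $r\leq1$, the set $F$ is covered by $O(r^{-\delta})$ intervals of length $r$. Hence
$\nu(B(x',r))\lesssim r^{s-\delta}$, and (i) follows. Properties (ii) and (iii) are
consequences of
$$\sigma(B(x,r))\leq\nu(B(x',r))\,\omega(B(x_d,r))\leq\sigma(B(x,2r))$$
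and the regularity of $\omega$.

For $k\geq0$, cut $F$ at all its gaps of length greater than $r_k$. We call the
resulting sets $k$-pieces. A $k$-piece contains $F\cap B(t,r_k)$ for each of its
points $t$. If its diameter is $D\geq r_k$, it contains the centers of at least
$cD/r_k$ disjoint intervals of length $r_k$. Then $(D/r_k)\,r_k^\delta\lesssim
D^\delta$, and so $D\lesssim r_k$, since $\delta<1$. Thus every $k$-piece has diameter
$O(r_k)$ and $\omega$-measure comparable to $r_k^\delta$.

Let $I$ be the $(j-M)$-piece that contains $x_d$. Let $I^+$ and $I^-$ be the highest
and the lowest $j$-pieces in $I$. Set
$$\chi^\pm(t)=\frac{r_j^\delta}{\omega(I^\pm)}
\Bigl(1-\frac{\dist(t,I^\pm)}{r_j}\Bigr)_+.$$
This function is constant on $I^\pm$, vanishes on the rest of $F$, and has
$\omega$-integral $r_j^\delta$. Take $\varphi:\R^{d-1}\to[0,1]$ with Lipschitz constant
$1/r_j$, equal to $1$ on $B(x',r_j)$ and to $0$ outside $B(x',2r_j)$. Define
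$$\psi(y)=\varphi(y')\bigl(\chi^+(y_d)-\chi^-(y_d)\bigr).$$
This is a $C2^M$-test at $(x,j)$, and $\int\psi\,d\sigma=0$. We split
$$B_{j,L}(\psi,\sigma)=\iint\psi(y)\,H_{j,L}(y-z)\,d\sigma(z)\,d\sigma(y)$$
according to the position of $z_d$.

\medskip
\noindent{\bf The points with $z_d\in I$.}
Consider first the term with $\chi^+$. For fixed $y'$ and $z'$, the pairs
$y_d,z_d\in I^+$ contribute zero, because $H_{j,L}$ is odd in the last variable. For
$z_d\in I\setminus I^+$ we have $y_d>z_d$, so the integrand is non negative. In the
same way, the term with $-\chi^-$ is non negative.

Let $t^+=\max I$. By regularity there is $b\approx1$, $0<b<1$, such that the sets
$$F_k=\{t\in F:\ b\,r_k\leq|t-t^+|<r_k\},\qquad k\geq0,$$
satisfy $\omega(F_k)\gtrsim r_k^\delta$. These sets have bounded overlap. Choose
$i_0\lesssim1$ so that the diameter of $I^+$ is at most $b\,r_{j-i_0}/2$. For
$j-M\leq k\leq j-i_0$ we then have $F_k\subset I\setminus I^+$. If
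$y\in B(x',r_j)\times I^+$ and $z\in B(x',r_k)\times F_k$, then
$$y_d-z_d\geq b\,r_k/2,\qquad|y-z|\leq3r_k.$$
So $H_{j,L}(y-z)\gtrsim r_k^{-s}$, provided $L_0-M$ is large enough. It follows that
the points with $z_d\in I$ contribute at least
$$c\,w_j(x)\sum_{k=j-M}^{j-i_0}\frac{w_k(x)}{r_k^s}.$$
The terms with $j-i_0<k\leq j$ on the left side of \eqref{eqlow} add up to
$O(u_j(x)\,p_j(x))$, by (iii) and \eqref{eqp}.

\medskip
\noindent{\bf The points with $z_d\notin I$.}
Here $z_d$ is at distance greater than $r_{j-M}$ from the convex hull of $I$. Hence,
for $y'\in B(x',2r_j)$ and $t,\tilde t\in I$,
$$\bigl|H_{j,L}((y',t)-z)-H_{j,L}((y',\tilde t)-z)\bigr|
\lesssim\frac{r_{j-M}}{(r_{j-M}+|x-z|)^{s+1}}.$$
Since $\chi^+$ and $\chi^-$ have the same $\omega$-integral, these points contribute at
most
$$C\,r_j^\delta\,\nu(B(x',2r_j))\,p_{j-M}(x)\lesssim u_j(x)\,p_{j-M}(x)$$
in absolute value. This proves \eqref{eqlow}. \qed

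\subsection{Proof of Lemma \ref{lemsym} for $E=E(\lambda)$}

By induction on $n$, each column of generation $n$ consists of $2^n$ cubes of the same
size, and different columns of that generation have disjoint projections. Define
$\sigma$ by letting $\sigma(Q)$ be the average of $\mu$ over the cubes in the column of
$Q$. This is consistent with the subdivision, and the projection of $\sigma$ is $\nu$.
Also $\sigma(Q)\lesssim\ell(Q)^s$, and the lower sons of $Q$ carry half of $\sigma(Q)$.

For $j\geq0$, a $j$-cell is a maximal cube of the construction with side at most
$r_j$. Two different $j$-cells lie in different sons of a cube of side greater than
$r_j$. So their distance is at least $\kappa r_j$, where $\kappa=1-2\tau$. Let $Q_j(x)$
be the $j$-cell that contains $x\in E$, and set
$$w_j(x)=\sigma(Q_j(x)).$$
If $x'=y'$, then $Q_j(x)$ and $Q_j(y)$ lie in the same column. Properties (i), (ii) and
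(iii) follow from this fact and from the inclusions
$$E\cap B(x,\kappa r_j)\subset Q_j(x)\subset B(x,2\sqrt d\,r_j).$$

To prove (iv), let $Q=Q_{j-M}(x)$ and $P=Q_j(x)$. Among the cubes in the column of $P$
that are contained in $Q$, let $P^+$ be the highest and $P^-$ the lowest. Both are
$j$-cells of $\sigma$-measure $w_j(x)$. Put
$$\psi=\Bigl(1-\frac{\dist(\cdot,P^+)}{\kappa r_j}\Bigr)_+
-\Bigl(1-\frac{\dist(\cdot,P^-)}{\kappa r_j}\Bigr)_+.$$
This is a $C2^M$-test at $(x,j)$. On $E$ it is the difference of the characteristic
functions of $P^+$ and $P^-$, and so $\int\psi\,d\sigma=0$.

By antisymmetry, the interaction of $P^\pm$ with itself vanishes. The points
$z\notin Q$ contribute $O(w_j(x)\,p_{j-M}(x))$ to $B_{j,L}(\psi,\sigma)$, by the
gradient estimate used in the preceding subsection.

It remains to consider $y\in P^\pm$ and $z\in Q\setminus P^\pm$. Let $y^+$ be a vertex
of $P^+$ on the upper face of $Q$, and $y^-$ a vertex of $P^-$ on the lower face.
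Replacing $y$ by $y^\pm$ in the kernel produces an error
$O(w_j(x)\,p_j(y^\pm))$. This is $O(w_j(x)\,p_j(x))$ by (ii), since $y^\pm$ is within
$\sqrt d\,r_j$ of a point of $E$ on the vertical line through $x$. After this
replacement both contributions are non negative, because
$\pm H_{j,L}(y^\pm-z)\geq0$ for $z\in Q$.

Let $S$ be a cube of the construction with $P^+\subsetneq S\subset Q$, so that
$r_j<\ell(S)\leq r_{j-M}$. If $z$ lies in a lower son of $S$, then
$H_{j,L}(y^+-z)\gtrsim\ell(S)^{-s}$, provided $L_0-M$ is large enough. The lower sons
of the different cubes $S$ are pairwise disjoint and do not meet $P^+$. Hence
$$B_{j,L}(\psi,\sigma)\geq c\,w_j(x)\sum_S\frac{\sigma(S)}{\ell(S)^s}
-C\,w_j(x)\bigl(p_j(x)+p_{j-M}(x)\bigr).$$
For $j-M\leq k\leq j$, the cell $Q_k(x)$ is either $P$ or a cube in the column of some
$S$ with $\ell(S)\leq r_k$. Summing geometric series, we get
$$\sum_{k=j-M}^j\frac{w_k(x)}{r_k^s}\lesssim
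\sum_S\frac{\sigma(S)}{\ell(S)^s}+\frac{w_j(x)}{r_j^s}.$$
The last term is $O(p_j(x))$, and \eqref{eqlow} follows. \qed

\section{Proof of $\mathcal W_s(\sigma)\lesssim\|\sigma\|$}\label{secend}

We keep the notation of Section \ref{secsym}. The functions $g_j$ are those of
Proposition \ref{propo}, and $W_k$ is defined in \eqref{eqwk}.

The measures $\mu$ and $\sigma$ have the same projection. So a non negative function
on $E$ that is comparable to a function of $x'$ has comparable integrals with respect
to both. By Lemma \ref{lemsym} (ii),
\begin{equation}\label{eqsame}
\int\theta_k^2\,d\mu\approx W_k.
\end{equation}
Since $\theta_k\lesssim\min(1,r_k^{-s})$, we also have
\begin{equation}\label{eqtriv}
W_k\lesssim\|\mu\|\quad\mbox{for all $k$,}\qquad\sum_{k<0}W_k\lesssim\|\mu\|.
\end{equation}

The next lemma shows that the factor $(1-g_j)^2$ in Proposition \ref{propo} and the
lack of doubling are harmless on average.

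\begin{lemma}\label{lemgood}
For $0\leq k\leq j$,
$$\int(1-g_j)^4\Bigl(\frac{w_j}{u_j}\Bigr)^2\Bigl(\frac{w_k}{r_k^s}\Bigr)^2d\mu
\gtrsim W_k.$$
\end{lemma}

\begin{proof}
Consider the function
$$Z=\frac{u_j}{u_j^\mu}+\frac{u_j}{w_j}+\frac{u_k}{w_k}.$$
We claim that $\int\theta_k^2\,Z\,d\mu\lesssim W_k$. For the first summand this is
Lemma \ref{lemdoub} with $\rho=\mu$. For each of the other two, the integrand is
comparable to a function of $x'$, so we may replace $\mu$ by $\sigma$. Then we use
Lemma \ref{lemsym} (iii) and Lemma \ref{lemdoub} with $\rho=\sigma$.

By \eqref{eqsame} and Chebyshev's inequality, for some constant $C$ the set
$\{Z\leq C\}$ carries half of the measure $\theta_k^2\,d\mu$. On this set
$1-g_j\gtrsim1$, $w_j\gtrsim u_j$ and $w_k\gtrsim r_k^s\theta_k$. The lemma follows.
\end{proof}

Let $M\geq1$ and $L\geq L_0(M)$, to be fixed below, and let $\Lambda=\Lambda(M)$.
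Multiply \eqref{eqlow} by $(1-g_j)^2/u_j$ and apply Proposition \ref{propo} (a). For
$j\geq M$ we get
$$(1-g_j)^2\,\frac{w_j}{u_j}\sum_{k=j-M}^j\frac{w_k}{r_k^s}
\lesssim\Xi_j+p_j+p_{j-M}\qquad\mbox{on $E$.}$$
Now square, discard the cross terms on the left, and integrate with respect to $\mu$.
By Lemma \ref{lemgood},
\begin{equation}\label{eqwindow}
\sum_{k=j-M}^jW_k\lesssim\int\bigl(\Xi_j^2+p_j^2+p_{j-M}^2\bigr)\,d\mu,
\end{equation}
with a constant independent of $M$ and $L$.

For $J\geq2M$, let $S_J=\sum_{k\leq J}W_k$, which is finite by \eqref{eqtriv}. We sum
\eqref{eqwindow} over $M\leq j\leq J$. On the left side, every $k$ with
$M\leq k\leq J-M$ is counted $M+1$ times. By \eqref{eqtriv}, the sum is therefore at
least $M(S_J-CM\|\mu\|)$. On the right side, \eqref{eqp} and \eqref{eqsame} give
$\sum_{j\leq J}\int p_j^2\,d\mu\lesssim S_J$, and Proposition \ref{propo} (b) bounds
the terms with $\Xi_j$. Thus
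$$M\,S_J\leq C_1\,S_J+C(M)\,2^{-2L}S_J+C(M,L)\,\|\mu\|,$$
where $C_1$ does not depend on $M$ or $L$. First choose $M\geq C_1+2$. Then choose
$L\geq L_0(M)$ so that $C(M)\,2^{-2L}\leq1$. We obtain $S_J\lesssim\|\mu\|$, uniformly
in $J$. By \eqref{eqwk},
\begin{equation}\label{eqfinal}
\mathcal W_s(\sigma)\lesssim\|\mu\|=\|\sigma\|.
\end{equation}

\begin{proof}[\bf Proof of Theorems \ref{teoprod} and \ref{teocantor}]
In view of \eqref{eqenv}, only the upper bound for $\gamma_s(E)$ is needed, and we may
assume $\gamma_s(E)>0$. Take $\mu$ from Lemma \ref{lemmu} and $\sigma$ from Lemma
\ref{lemsym}. By \eqref{eqwolff} and \eqref{eqfinal},
$$\CW(E)\gtrsim\|\sigma\|=\|\mu\|\gtrsim\gamma_s(E).\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{coro}]
Let $d=n+1$ and $s=t+\delta$. For every measure $\nu$ on $A$,
$$\mathcal W_s(\nu\times\omega)\approx\mathcal W_t(\nu).$$
Indeed, the radii $r\leq1$ are handled by the regularity of $\omega$, and the radii
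$r\geq1$ contribute an amount comparable to $\|\nu\|^3$ to both sides. Together with
\eqref{eqwolff} and \eqref{eqenv}, this gives
$\gamma_s(A\times F)\gtrsim\dot C_{\frac23(n-t),\frac32}(A)$. The opposite inequality
holds because the measure $\sigma$ in \eqref{eqfinal} has the form $\nu\times\omega$.
\end{proof}

\section{Open problems}\label{secopen}

\noindent{\bf 1) Removing the Cantor factor.}
We have not proved the conjecture for general compact sets. By Corollary \ref{coro},
for non integer $0<t<n$ it is equivalent to the inequality
$$\gamma_t(A)\lesssim\gamma_{t+\delta}(A\times F),\qquad A\subset[0,1]^n,$$
for one, and then for every, $\delta$-regular set $F$ with $0<\delta<1$. This
formulation involves Calder\'on-Zygmund capacities only. Our constants are not
uniform as $\delta\to0$. They cannot be uniform for integer $t$, since $A$ may be a
piece of a $t$-plane.

\medskip
\noindent{\bf 2) Dilation factors depending on all the coordinates.}
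Theorem \ref{teocantor} answers the question in \cite{To2} only when the factors do not
depend on one of the coordinates. Proposition \ref{propo} uses no structure of the
set. So what is missing in general is a replacement for Lemma \ref{lemsym}. When the
factors vary inside the columns, a measure that is extremal for $\CW$ may have very
small density at all the extreme points of a cube. Our test functions then give no
information.

\medskip
\noindent{\bf 3) Other factors.}
Does Theorem \ref{teoprod} hold when $F$ is any Ahlfors regular subset of $\R^m$ of non
integer dimension? The proof above uses the order of the real line to find points of
$F$ that have all the nearby mass on one side, over any prescribed range of scales.

\end{document}
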